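\documentclass[11pt,a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\RG}{R\Gamma}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cRHom}{R\mathcal{H}om}
\newcommand{\simto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\title{Clean Lagrangian intersections in cotangent bundles\\ via a Lagrange multiplier}
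\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ike's Morse--Bott inequality, which compares the cohomology of a clean intersection of two compact exact Lagrangians with the morphisms between their sheaf quantizations.
The action windows and the grading are included.
A Lagrange multiplier turns the problem into Morse theory for one function and one simple sheaf, so that the argument needs no microlocalization functor and no quantized transformation.
\end{abstract}

\section{Introduction}

The intersection of two exact Lagrangian submanifolds of a cotangent bundle behaves like the critical set of a function.
In this paper we take this literally: we realize the intersection as the critical set of an explicit function relative to a simple sheaf.
This gives a simpler proof of the main theorem of Ike~\cite{Ike}, which is stated in Section~\ref{subsec:results}.

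\subsection{Sheaf-theoretic estimates of Lagrangian intersections}

Tamarkin~\cite{Tam} used the microlocal sheaf theory of Kashiwara and Schapira~\cite{KS90} to prove non-displaceability results, and his category $\cT(M)$ was studied further by Guillermou--Schapira~\cite{GS14}.
Guillermou~\cite{Gu12,Gu23} attached a simple sheaf on $M\times\bR$ to every compact exact Lagrangian in $T^*M$.
Ike~\cite{Ike} then showed that the morphisms between two such sheaves satisfy Morse--Bott inequalities.
Related estimates are now known for rational immersions~\cite{AI}, Reeb chords~\cite{Li}, categories over Novikov rings~\cite{IK}, and Lagrangian cobordisms~\cite{AIL}.
As far as we know, the existing sheaf-theoretic proofs of the clean estimate all pass through the functor $\mu hom$.

\subsection{Our results}\label{subsec:results}

Fix a field $\bfk$ and a closed connected manifold $M$ of dimension $m$.
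Let $\pi\colon T^*M\to M$ be the projection.
For $i=1,2$, let $L_i\subset T^*M$ be a compact connected exact Lagrangian submanifold, $f_i$ a primitive of $\langle\xi,dx\rangle|_{L_i}$, and $F_i\in\Db(M\times\bR)$ a simple sheaf quantization of $(L_i,f_i)$, with shift $d_i\colon L_i\to\frac12\bZ$.
These notions, as well as $\cHom^\star$ and the inertia index $\tau$, are recalled in Section~\ref{sec:prelim}.

Assume that the intersection is clean: $L_1\cap L_2$ is a submanifold whose tangent space at each point $p$ is $T_pL_1\cap T_pL_2$.
Let $C_1,\dots,C_n$ be its components.
The function $f_2-f_1$ has a constant value $f_{21}(C_j)$ on $C_j$.
For $p\in C_j$ set
\begin{equation}\label{eq:s}
s(C_j)\coloneqq d_2(p)-d_1(p)+\tfrac12(m-\dim C_j)-\tfrac12\tau\bigl(T_pL_2,T_pL_1,T_p(T^*_{\pi(p)}M)\bigr).
\end{equation}
The proof will show that this is an integer independent of $p$.
For $-\infty<a<b\le+\infty$ set
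\begin{equation}
E(a,b)\coloneqq\RG_{M\times[a,b)}\bigl(M\times(-\infty,b);\cHom^\star(F_2,F_1)\bigr).
\end{equation}

\begin{theorem}[{\cite[Thm.~1.1 and Thm.~4.17]{Ike}; see Theorem~\ref{thm:main}}]\label{thm:intro}
Suppose that $\bfk=\bF_2$, or that $\bfk$ is arbitrary and the intersection is transverse.
Then, for every $k\in\bZ$,
\begin{align}
\sum_{a\le f_{21}(C_j)<b}\dim H^{k-s(C_j)}(C_j;\bfk)&\ge\dim H^kE(a,b),\\
\sum_{j=1}^n\dim H^{k-s(C_j)}(C_j;\bfk)&\ge\dim\Hom_{\cT(M)}(F_2,F_1[k]).
\end{align}
\end{theorem}

Summing over $k$ gives the inequalities for total Betti numbers.

Here is the idea of the proof.
The external Hom of $F_2$ and $F_1$ is a simple sheaf in the variables $(x_1,t_1,x_2,t_2)$, and $E(a,b)$ is its local cohomology along $\{x_1=x_2,\ a\le t_1-t_2<b\}$.
We trade the constraint $x_1=x_2$ for a multiplier $\lambda$ and use the function given locally by
\begin{equation}\label{eq:philocal}
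\varphi=t_1-t_2+\langle\lambda,x_1-x_2\rangle.
\end{equation}
Its critical set relative to the sheaf is a copy of $L_1\cap L_2$, with $\lambda$ as the fiber coordinate.
Its Hessian is, up to sign, the quadratic form that defines the inertia index in \eqref{eq:s}.
The contribution of a transverse point can therefore be read off from the definition of a simple sheaf.
For a clean component, we add a small squared distance to $\varphi$ and apply the microlocal Morse lemma.

\subsection{Relation to earlier methods}

The proof in \cite{Ike} has four stages.
It bounds the microsupport of $\cHom^\star(F_2,F_1)$ by a theorem on non-proper direct images.
It identifies the Morse data with sections of $\mu hom$, using the behavior of microlocalization under direct and inverse images.
Following \cite{Gu12}, it shows that $\mu hom$ is locally constant by a normal cone estimate.
Finally, it computes the stalks and their degrees by moving both Lagrangians with the quantization of a Hamiltonian isotopy~\cite{GKS} and following the shifts through this transformation.
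None of these tools appears in our argument.
We use the basic facts collected in Proposition~\ref{prp:basic} and, from the theory of simple sheaves, only the definition and the rules for external Hom and pull-back (Proposition~\ref{prp:simple}).
That theory, which is needed to state the theorem, is quoted from \cite{KS90} and not reproved.

Several of the ideas have earlier sources.
Morse inequalities for sheaves go back to Kashiwara and Schapira--Tose~\cite{ST92}, and their use for $\cHom^\star$ is due to Ike.
The term $\langle\lambda,x_1-x_2\rangle$ is familiar from generating functions~\cite{LS85}, and external products of sheaf quantizations are used by Viterbo~\cite{Vit}.
Lemma~\ref{lem:multiplier} rests on the same vanishing as Fourier--Sato inversion and is a real analogue of Davison's dimensional reduction~\cite[Thm.~A.1]{Dav}.
In the complex setting, Kinjo~\cite[Thm.~4.1]{Kin} and Schefers~\cite{Sch} express microlocalization by the vanishing cycles of such a function, which explains why a multiplier can replace $\mu hom$.
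Lens-shaped test sets like those of Section~\ref{subsec:bott} are used in~\cite{GV}.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} lists the results we quote.
Section~\ref{sec:morse} derives a Morse--Bott lemma for simple sheaves from the microlocal Morse lemma.
Section~\ref{sec:intersection} introduces the multiplier and proves Theorem~\ref{thm:intro}.

\section{Preliminaries on microlocal sheaf theory}\label{sec:prelim}

Manifolds and functions are of class $C^\infty$.
We write $\Db(X)$ for the bounded derived category of sheaves of $\bfk$-vector spaces on $X$, and $\MS(G)\subset T^*X$ for the microsupport of $G\in\Db(X)$.
For $S\subset X$ locally closed, $\RG_S(G)=\cRHom(\bfk_S,G)$.
The graph of $d\psi$ is denoted by $\Gamma_{d\psi}$, and the antipodal image of a set $\Lambda\subset T^*X$ by $\Lambda^a$.

\subsection{Microsupports (\cite[\S2.7, \S5.4]{KS90})}

By definition, $d\psi(x)\notin\MS(G)$ implies $\RG_{\{\psi\ge\psi(x)\}}(G)_x\simeq0$.

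\begin{proposition}\label{prp:basic}
Let $G\in\Db(X)$.
\begin{enumerate}
\item \textup{(\cite[Prop.~5.4.14]{KS90})}
Let $S$ be $\{g\ge0\}$ or $\{g<0\}$.
If $g(x)=0$ and $dg(x)\notin\MS(G)$, then
$\MS(\RG_S(G))\cap T^*_xX\subset(\MS(G)\cap T^*_xX)-\bR_{\ge0}\,dg(x)$.
\item \textup{(Microlocal Morse lemma, \cite[Cor.~5.4.19]{KS90})}
Let $a<b\le+\infty$.
If $\Supp(G)$ is compact and $d\psi(x)\notin\MS(G)$ whenever $a<\psi(x)<b$, then restriction gives
$\RG(\{\psi<b\};G)\simto\RG(\{\psi\le a\};G)$.
\item \textup{(\cite[Prop.~2.7.1]{KS90})}
If $U_1\subset U_2\subset\cdots$ are open and all the restrictions $\RG(U_{l+1};G)\to\RG(U_l;G)$ are isomorphisms, then $\RG(\bigcup_lU_l;G)\simto\RG(U_1;G)$.
\end{enumerate}
\end{proposition}

This form of (ii) is obtained by applying the cited result to $[a',b)$ and letting $a'$ decrease to $a$.

\subsection{Simple sheaves (\cite[\S7.5]{KS90})}

The symplectic form is $\sigma((y,\eta),(\tilde y,\tilde\eta))=\langle\eta,\tilde y\rangle-\langle\tilde\eta,y\rangle$.
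For three Lagrangian subspaces, the \emph{inertia index} $\tau(\ell_1,\ell_2,\ell_3)$ is the signature of the form
\begin{equation}\label{eq:kashiwara}
\sigma(w_1,w_2)+\sigma(w_2,w_3)+\sigma(w_3,w_1)\qquad\text{on }\ell_1\oplus\ell_2\oplus\ell_3.
\end{equation}
Let $\Lambda\subset T^*X$ be a locally closed conic Lagrangian submanifold and $p=d\psi(x)\in\Lambda$.
Put $\tau_\psi\coloneqq\tau(T_p(T^*_xX),T_p\Lambda,T_p\Gamma_{d\psi})$.
In local coordinates, with $\psi''$ the Hessian matrix at $x$, this is the signature of
\begin{equation}\label{eq:Q}
Q_\psi(\dot y,\dot\eta)\coloneqq\langle\dot\eta-\psi''\dot y,\dot y\rangle,\qquad(\dot y,\dot\eta)\in T_p\Lambda.
\end{equation}
Indeed, on the triple $(0,\theta)$, $(\dot y,\dot\eta)$, $(w,\psi''w)$ the form \eqref{eq:kashiwara} equals $Q_\psi+\langle\theta-\dot\eta+\psi''\dot y,\dot y-w\rangle$, and after a linear change of $\theta$ and $w$ the last term is a direct summand of signature zero.

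An object $G\in\Db(X)$ is \emph{simple along $\Lambda$ at $p$ with shift $d$} if $\MS(G)\subset\Lambda$ near $p$ and
\begin{equation}\label{eq:simple}
\RG_{\{\psi\ge0\}}(G)_x\simeq\bfk\bigl[d-\tfrac12\dim X-\tfrac12\tau_\psi\bigr]
\end{equation}
for one, or equivalently every, $\psi$ such that $\psi(x)=0$ and $\Gamma_{d\psi}$ meets $\Lambda$ transversally at $p$ (\cite[Prop.~7.5.3 and Def.~7.5.4]{KS90}).
In this case $p\in\MS(G)$.

\begin{proposition}\label{prp:simple}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Prop.~5.4.2 and Prop.~7.5.10]{KS90})}
Let $G_i\in\Db(X_i)$ and let $q_i\colon X_1\times X_2\to X_i$ be the projections.
The microsupport of $\cRHom(q_2^{-1}G_2,q_1^!G_1)$ lies in $\MS(G_1)\times\MS(G_2)^a$.
If $G_i$ is simple along $\Lambda_i$ at $p_i$ with shift $d_i$, this object is simple along $\Lambda_1\times\Lambda_2^a$ at $(p_1,p_2^a)$ with shift $d_1-d_2+\dim X_2$.
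\item \textup{(\cite[Prop.~5.4.5 and Cor.~7.5.13]{KS90})}
For a submersion $r$, the set $\MS(r^{-1}G)$ consists of the pull-backs of the covectors in $\MS(G)$, and $r^{-1}$ preserves simplicity and shifts.
\end{enumerate}
\end{proposition}

In (i), the summand $\dim X_2$ comes from writing $q_1^!$ in place of $q_1^{-1}$.

\subsection{Sheaf quantization and Tamarkin's category (\cite{Gu12,Tam,GS14})}

The \emph{conification} of $(L_i,f_i)$ is
\begin{equation}
\Lambda_i\coloneqq\{(x,-f_i(x;\xi);\tau\xi,\tau)\mid(x;\xi)\in L_i,\ \tau>0\}\subset T^*(M\times\bR).
\end{equation}
A \emph{simple sheaf quantization} $F_i$ has microsupport in the union of $\Lambda_i$ and the zero-section, is simple along $\Lambda_i$, vanishes for $t\ll0$, and is locally constant of rank $1$ for $t\gg0$.
We shall not need the last property.
The number $d_i(p)$ is the shift of $F_i$ on the ray of $\Lambda_i$ over $p\in L_i$.

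Let $\tilde q_1,\tilde q_2,s_\bR\colon M\times\bR^2\to M\times\bR$ send $(x,t,t')$ to $(x,t)$, $(x,t')$, $(x,t+t')$, respectively.
One defines
\begin{equation}\label{eq:homstar}
\cHom^\star(F,G)\coloneqq R\tilde q_{1*}\cRHom(\tilde q_2^{-1}F,s_\bR^!G).
\end{equation}
This functor of $G$ commutes with the direct image by the translation $T_c(x,t)=(x,t+c)$.
The category $\cD(M)$ is the quotient of $\Db(M\times\bR)$ by the objects with microsupport in $\{\tau\le0\}$, and $\cT(M)$ is the quotient of $\cD(M)$ by its torsion objects.
We use them only through the formulas
\begin{align*}
\Hom_{\cD(M)}(F,G)&\simeq H^0\RG_{M\times[0,+\infty)}(M\times\bR;\cHom^\star(F,G)),\\
\Hom_{\cT(M)}(F,G)&\simeq\varinjlim_{c\to+\infty}\Hom_{\cD(M)}(F,T_{c*}G)
\end{align*}
of \cite[Lem.~3.18 and Prop.~5.7]{GS14}.
The first holds for any representatives $F,G\in\Db(M\times\bR)$: by adjunction its right-hand side is $\Hom(\bfk_{M\times[0,+\infty)}\star F,G)$, and convolution with $\bfk_{M\times[0,+\infty)}$ is Tamarkin's projector onto the left orthogonal of the subcategory being divided out.
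Consequently
\begin{equation}\label{eq:homT}
\Hom_{\cT(M)}(F_2,F_1[k])\simeq\varinjlim_{c\to+\infty}H^kE(-c,+\infty).
\end{equation}

\section{Morse--Bott theory for a simple sheaf}\label{sec:morse}

In this section $Y$ is any manifold and $K\in\Db(Y)$.

\subsection{The Morse lemma with constraints}

Let $S\subset Y$ be given by finitely many inequalities, each of the form $g_i\ge0$ or $g_i<0$.
We call $y$ a \emph{critical point of $\psi$ for $(K,S)$} if $\MS(K)$ contains a convex combination of $d\psi(y)$ and of those $dg_i(y)$ for which $g_i(y)=0$.

\begin{lemma}\label{lem:morse}
\leavevmode
\begin{enumerate}
\item If $y$ is not critical, then $d\psi(y)\notin\MS(\RG_S(K))$.
\item If $\overline S\cap\Supp(K)$ is compact and $\overline S\cap\{a<\psi<b\}$ contains no critical point, then
$\RG(\{\psi<b\};\RG_S(K))\simto\RG(\{\psi\le a\};\RG_S(K))$.
\end{enumerate}
\end{lemma}

\begin{proof}
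(i) Write $S=S_1\cap S'$, where $S_1$ is given by the first inequality and $S'$ by the others.
By induction it suffices to see that $y$ is not critical for $(\RG_{S_1}(K),S')$.
This is clear if $g_1(y)\ne0$.
Otherwise $dg_1(y)\notin\MS(K)$.
If a convex combination $\theta$ of the remaining differentials were in $\MS(\RG_{S_1}(K))$, Proposition~\ref{prp:basic}(i) would give $\alpha\ge0$ with $(\theta+\alpha\,dg_1(y))/(1+\alpha)\in\MS(K)$, a contradiction.

(ii) Combine (i) with Proposition~\ref{prp:basic}(ii).
\end{proof}

\subsection{Clean critical manifolds}\label{subsec:bott}

\begin{proposition}\label{prp:bott}
Let $K$ be simple along $\Lambda$ and let $\Gamma_{d\varphi}$ meet $\Lambda$ cleanly.
Let $C$ be a component of $\{y\mid d\varphi(y)\in\Lambda\}$, with $\varphi|_C=c$.
Then there is a locally constant sheaf $\cL$ of rank $1$ on $C$ such that
\begin{equation}\label{eq:bott}
\RG_{\{\varphi\ge c\}}(K)|_C\simeq\cL[-s],\qquad s=-d+\tfrac12(\dim Y-\dim C+\tau_\varphi),
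\end{equation}
where the shift $d$ and the index $\tau_\varphi$ are taken at $d\varphi(z)$ for any $z\in C$.
\end{proposition}

\begin{proof}
We may assume $c=0$.
Put $G\coloneqq\RG_{\{\varphi\ge0\}}(K)$ and write $s(z)$ for the number in \eqref{eq:bott}.

(a) We first perturb $\varphi$.
Near a point of $C$, choose coordinates $y=(y',y'')$ centered at that point with $C=\{y''=0\}$.
On $T^*Y$ use the symplectic coordinates $(y,\zeta)$, where $\zeta=(\zeta',\zeta'')\coloneqq\eta-d\varphi(y)$.
For $z\in C$, the Lagrangian space $T_{d\varphi(z)}\Lambda$ meets $\{\dot\zeta=0\}$ exactly in the $\dot y'$-directions, so
\begin{equation}\label{eq:tangent}
T_{d\varphi(z)}\Lambda=\{\dot\zeta'=0,\ \dot y''=B_z\dot\zeta''\}
\end{equation}
for a symmetric matrix $B_z$.
Hence $(y',\zeta'')$ are local coordinates on $\Lambda$, and $\Lambda\cap\Gamma_{d\varphi}=\{\zeta''=0\}$ in them by a dimension count.
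The functions $y''$ and $\zeta'$ vanish on this submanifold.
So there are $\rho>0$ and $N\ge2$ such that $\|B_z\|\le N$ for $|z|<\rho$ and
\begin{equation}\label{eq:estimate}
|y''|+|\zeta'|\le N|\zeta''|\qquad\text{on }\MS(K)\cap\{|y|<\rho,\ |\zeta|<\rho\}.
\end{equation}
Replace $Y$ by the ball $\{|y|<\rho\}$ and fix $0<\varepsilon<1/(4N)$.
For $z\in C$ with $|z|<\rho/2$, set
\[
\psi_u(y)\coloneqq\varphi(y)+u|y-z|^2\qquad(0\le u\le2\varepsilon).
\]
The covector $d\psi_u(y)$ has $\zeta=2u(y-z)$, so $|\zeta|<\rho$.
If it lies in $\MS(K)$, then \eqref{eq:estimate} reads $|y''|+2u|y'-z'|\le2uN|y''|$.
As $2uN<1$, we conclude:
\begin{equation}\label{eq:key}
d\psi_u(y)\in\MS(K)\quad\Longrightarrow\quad y\in C,\text{ and }y=z\text{ if }u>0.
\end{equation}
By \eqref{eq:tangent}, $\Gamma_{d\psi_\varepsilon}$ meets $\Lambda$ transversally at $d\varphi(z)$, and the form \eqref{eq:Q} is
\[
Q_{\psi_u}=\langle B_z(1-2uB_z)\dot\zeta'',\dot\zeta''\rangle-2u|\dot y'|^2.
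\]
The matrices $B_z(1-2uB_z)$ and $B_z$ have the same signature.
Thus $\tau_{\psi_\varepsilon}=\tau_\varphi-\dim C$, and \eqref{eq:simple} gives $\RG_{\{\psi_\varepsilon\ge0\}}(K)_z\simeq\bfk[-s(z)]$.

(b) Next we compare this stalk with $G_z$.
For $0<\delta<\varepsilon\rho^2/4$ put
\[
U=U(z,\delta)\coloneqq\{\psi_{2\varepsilon}-\delta<0\},\qquad S\coloneqq U\cap\{\psi_\varepsilon\ge0\}.
\]
On $S$ we have $\varepsilon|y-z|^2<\delta$, so $\overline S$ is compact.
Every convex combination of $d\psi_0$, $d\psi_\varepsilon$, $d\psi_{2\varepsilon}$ is some $d\psi_u$.
By \eqref{eq:key}, the function $\varphi=\psi_0$ has no critical point for $(K,S)$ in $\{\varphi<0\}$, and $\psi_{2\varepsilon}$ has none other than $z$.
We apply Lemma~\ref{lem:morse}(ii) to $\varphi$ with $a\ll0$, $b=0$, and to $\psi_{2\varepsilon}$ with $a=0$, $b=\delta$.
Since $\overline S\cap\{\psi_{2\varepsilon}\le0\}=\{z\}$, we get
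\[
\RG(\{\varphi<0\};\RG_S(K))\simeq0,\qquad\RG_S(Y;K)\simto\RG_{\{\psi_\varepsilon\ge0\}}(K)_z.
\]
As $S\cap\{\varphi\ge0\}=U\cap\{\varphi\ge0\}$, the vanishing says that $\RG(U;G)\simto\RG_S(Y;K)$.
So the composite of the natural morphisms
\begin{equation}\label{eq:composite}
\RG(U(z,\delta);G)\longrightarrow G_z\longrightarrow\RG_{\{\psi_\varepsilon\ge0\}}(K)_z\simeq\bfk[-s(z)]
\end{equation}
is an isomorphism.
When $\delta\to0$, the sets $U(z,\delta)$ cut out a basis of neighborhoods of $z$ in $\{\varphi\ge0\}\supset\Supp(G)$.
Therefore the second arrow is an isomorphism, and so is the first.

(c) Finally, fix $0<\delta<\varepsilon\rho^2/8$.
For $z\in C$ near $0$ we have $z\in U(0,\delta)\subset U(z,2\delta)$.
By \eqref{eq:composite} for $U(z,2\delta)$, the map $H^*(U(0,\delta);G)\to H^*(G)_z$ is onto.
Both graded spaces are one-dimensional, so it is bijective.
Hence, near $0$, the function $s(z)$ is constant and $G|_C\simeq\bfk_C[-s(0)]$.
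\end{proof}

\section{Intersections of compact exact Lagrangian submanifolds}\label{sec:intersection}

We return to the setting of Section~\ref{subsec:results}, with $\bfk$ arbitrary.

\subsection{A Lagrange multiplier for $\cHom^\star$}

Choose a Riemannian metric on $M$ with injectivity radius at least $2$.
Let
\[
W\coloneqq\{(x,v,t_1,t_2)\in TM\times\bR^2\mid|v|<2\}.
\]
Setting $x_1=\exp_xv$ and $x_2=x$, we regard $W$ as an open subset of $(M\times\bR)^2$, with projections $q_i=(x_i,t_i)$.
Let $r\colon Y\to W$ be the vector bundle with fiber $T^*_xM$.
Points of $Y$ are written $(x,v,\lambda,t_1,t_2)$, and $\dim Y=3m+2$.
We define
\begin{equation}
K_0\coloneqq\cRHom(q_2^{-1}F_2,q_1^!F_1),\qquad K\coloneqq r^{-1}K_0,\qquad\varphi\coloneqq t_1-t_2+\langle\lambda,v\rangle.
\end{equation}

\begin{lemma}\label{lem:multiplier}
Let $P\coloneqq\{|v|\le1,\ a\le\varphi<b\}\subset Y$.
Then $E(a,b)\simeq\RHom(\bfk_P,K)$.
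\end{lemma}

\begin{proof}
Let $\iota\colon M\times\bR^2\to W$ be the closed embedding $(x,t,t')\mapsto(x,0,t+t',t')$.
Then $\iota^!K_0\simeq\cRHom(\tilde q_2^{-1}F_2,s_\bR^!F_1)$, so \eqref{eq:homstar} and adjunction give
\[
E(a,b)\simeq\RHom(\bfk_D,K_0),\qquad D\coloneqq\{v=0,\ a\le t_1-t_2<b\}\subset W.
\]
The set $r^{-1}(D)=P\cap\{v=0\}$ is closed in $P$.
Each non-empty fiber of $P\cap\{v\ne0\}\to W$ is homeomorphic to $\bR^{m-1}\times[a,b)$, whose compactly supported cohomology vanishes.
Hence, with $\omega_r$ the relative dualizing complex,
\[
Rr_!(\bfk_P\otimes\omega_r)\simeq Rr_!(r^{-1}\bfk_D\otimes\omega_r)\simeq\bfk_D.
\]
Since $r^!K_0\simeq K\otimes\omega_r$, adjunction yields $\RHom(\bfk_D,K_0)\simeq\RHom(\bfk_P,K)$.
\end{proof}

\subsection{Critical points}

By Proposition~\ref{prp:simple}, every covector in $\MS(K)$ has the form
\begin{equation}\label{eq:SSK}
\tau_1\bigl(dt_1+\langle\xi_1,dx_1\rangle\bigr)-\tau_2\bigl(dt_2+\langle\xi_2,dx_2\rangle\bigr),\qquad\tau_1,\tau_2\ge0,
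\end{equation}
where $p_i\coloneqq(x_i;\xi_i)\in L_i$ and $t_i=-f_i(p_i)$ whenever $\tau_i>0$.
The covectors of this form with $\tau_1,\tau_2>0$ make up a conic Lagrangian submanifold $\Lambda$, along which $K$ is simple with shift
\begin{equation}\label{eq:shiftK}
d=d_1(p_1)-d_2(p_2)+m+1.
\end{equation}
Put $Z\coloneqq\{y\in Y\mid d\varphi(y)\in\MS(K)\}$.

\begin{lemma}\label{lem:critical}
The graph $\Gamma_{d\varphi}$ meets $\Lambda$ cleanly, along $d\varphi(Z)$.
The map $p=(x;\xi)\mapsto(x,0,\xi,-f_1(p),-f_2(p))$ identifies $L_1\cap L_2$ with $Z$, and at the point corresponding to $p$ one has
\[
\varphi=f_2(p)-f_1(p),\qquad\tau_\varphi=-\tau\bigl(T_pL_2,T_pL_1,T_p(T^*_xM)\bigr).
\]
\end{lemma}

\begin{proof}
If $d\varphi$ has the form \eqref{eq:SSK}, its $t_i$- and $\lambda$-components give $\tau_1=\tau_2=1$ and $v=0$.
So $d\varphi(Z)=\Gamma_{d\varphi}\cap\Lambda$, and we may work near $\{v=0\}$.
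In a chart of $M$, Hadamard's lemma gives $v=J(x_1,x_2)(x_1-x_2)$ for a matrix $J$ equal to the identity on the diagonal.
After replacing the coordinate $\lambda$ by ${}^tJ\lambda$, the function $\varphi$ takes the form \eqref{eq:philocal}.

The manifold $\Lambda$ is parametrized by $(p_1,p_2,\lambda,\tau_1,\tau_2)$, and the equations of $\Gamma_{d\varphi}$ restrict on it to
\[
\tau_1=\tau_2=1,\qquad x_1=x_2,\qquad\tau_1\xi_1=\lambda=\tau_2\xi_2.
\]
Their solution set is the stated copy of $L_1\cap L_2$.
The solution space of the linearized equations is the corresponding copy of $T_pL_1\cap T_pL_2$, so the intersection is clean.

On $T\Lambda$ we have $\dot t_i+\langle\xi_i,\dot x_i\rangle=0$.
Thus the $\dot\tau_i$ drop out of \eqref{eq:Q}, which becomes
\[
Q_\varphi=\langle\dot\xi_1,\dot x_1\rangle-\langle\dot\xi_2,\dot x_2\rangle-2\langle\dot\lambda,\dot x_1-\dot x_2\rangle,\qquad w_i\coloneqq(\dot x_i,\dot\xi_i)\in T_pL_i.
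\]
Replace the variable $\dot\lambda$ by $\theta\coloneqq\dot\xi_1+\dot\xi_2-2\dot\lambda$ and put $w_0\coloneqq(0,\theta)\in T_p(T^*_xM)$.
Then
\[
-Q_\varphi=\langle\dot\xi_2,\dot x_1\rangle-\langle\dot\xi_1,\dot x_2\rangle-\langle\theta,\dot x_1-\dot x_2\rangle=\sigma(w_2,w_1)+\sigma(w_1,w_0)+\sigma(w_0,w_2),
\]
which is the form \eqref{eq:kashiwara} for the triple in the statement.
\end{proof}

From now on we regard the $C_j$ as the components of $Z$.
Inserting \eqref{eq:shiftK}, $\dim Y=3m+2$, and the value of $\tau_\varphi$ into \eqref{eq:bott} gives exactly \eqref{eq:s}.
So Proposition~\ref{prp:bott} provides locally constant sheaves $\cL_j$ of rank $1$ on $C_j$ with
\begin{equation}\label{eq:local}
\RG_{\{\varphi\ge f_{21}(C_j)\}}(K)|_{C_j}\simeq\cL_j[-s(C_j)].
\end{equation}

Since $\Supp(K)$ is not compact, we cut it off by the sets
\[
S_R\coloneqq\{t_1-R<0,\ \ t_2-R<0,\ \ |\lambda|^2-R^2<0,\ \ 1-|v|^2\ge0\}.
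\]
The set $\overline{S_R}\cap\Supp(K)$ is compact because $F_1$ and $F_2$ vanish for $t\ll0$.

\begin{lemma}\label{lem:boundary}
Let $a\in\bR$.
For all large $R$, the set $Z$ lies in the interior of $S_R$ and contains every critical point of $\varphi$ for $(K,S_R)$ in $\overline{S_R}\cap\{\varphi\ge a\}$.
\end{lemma}

\begin{proof}
For $|v|\le1$ and $(\exp_xv;\xi_1)\in L_1$, put $\tilde\xi_1\coloneqq\xi_1\circ d_v\exp_x\in T^*_xM$.
By compactness there is $A$ such that $|\tilde\xi_1|$, $|f_1|$, and $|f_2|$ are always less than $A$.
Let $R>\max\{A,A-a\}$.
The first claim follows from Lemma~\ref{lem:critical}.

Identify $T_xM$ with $T^*_xM$.
At a critical point, comparing the $t_1$-, $t_2$-, $\lambda$-, and $v$-components with those of \eqref{eq:SSK} gives
\[
\alpha_0+\alpha_1=\tau_1,\qquad\alpha_0-\alpha_2=\tau_2,\qquad\alpha_0v+\alpha_3\lambda=0,\qquad\alpha_0\lambda-\alpha_4v=\tau_1\tilde\xi_1.
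\]
Here the $\alpha_i\ge0$ are not all zero, $\alpha_0$ is the coefficient of $d\varphi$, and for $i\ge1$ we have $\alpha_i=0$ unless the $i$th function defining $S_R$ vanishes.

If $\alpha_1>0$, then $\tau_1>0$, so $R=t_1<A$, which is false.
Hence $\alpha_1=0$.
If $\alpha_0=0$, the equations force all the $\alpha_i$ to vanish, so we may rescale to $\alpha_0=\tau_1=1$.
The last two equations now give $(1+\alpha_3\alpha_4)\lambda=\tilde\xi_1$, whence $|\lambda|<R$.
It follows in turn that $\alpha_3=0$, $v=0$, and $\alpha_4=0$.
Finally $t_2=t_1-\varphi<A-a<R$, so $\alpha_2=0$.
Thus $d\varphi$ itself lies in $\MS(K)$.
\end{proof}

\subsection{The Morse--Bott inequality}

\begin{proposition}\label{prp:window}
If no value $f_{21}(C_j)$ lies in the open interval $(a,b)$, then
\[
E(a,b)\simeq\bigoplus_{f_{21}(C_j)=a}\RG(C_j;\cL_j)[-s(C_j)].
\]
\end{proposition}

\begin{proof}
Let $R$ be large and set
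\begin{align*}
G&\coloneqq\RG_{\{|v|\le1,\ \varphi\ge a\}}(K),&U_R&\coloneqq\{\varphi<b,\ t_1<R,\ t_2<R,\ |\lambda|<R\},\\
G_R&\coloneqq\RG_{S_R\cap\{\varphi\ge a\}}(K),&Z_a&\coloneqq Z\cap\{\varphi=a\}.
\end{align*}
By Lemmas~\ref{lem:boundary} and~\ref{lem:morse}(ii),
\[
\RG(U_R;G)\simeq\RG(\{\varphi<b\};G_R)\simto\RG(\{\varphi\le a\};G_R).
\]
By Lemmas~\ref{lem:boundary} and~\ref{lem:morse}(i), the stalks of $G_R=\RG_{\{\varphi\ge a\}}(\RG_{S_R}(K))$ vanish on $\{\varphi\le a\}\setminus Z_a$.
Near $Z_a$, both $G_R$ and $G$ agree with $\RG_{\{\varphi\ge a\}}(K)$.
So the restriction $\RG(U_R;G)\to\RG(Z_a;G)$ is an isomorphism for all large $R$.
The sets $U_R$ exhaust $\{\varphi<b\}$, so Lemma~\ref{lem:multiplier} and Proposition~\ref{prp:basic}(iii) give
\[
E(a,b)\simeq\RG(\{\varphi<b\};G)\simeq\RG(Z_a;G).
\]
It remains to apply \eqref{eq:local}.
\end{proof}

\begin{theorem}\label{thm:main}
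Let $\bfk$ be any field and let $L_1$ and $L_2$ intersect cleanly.
For all $k\in\bZ$ and $-\infty<a<b\le+\infty$,
\begin{align}
\sum_{a\le f_{21}(C_j)<b}\dim H^{k-s(C_j)}(C_j;\cL_j)&\ge\dim H^kE(a,b),\label{eq:main1}\\
\sum_{j=1}^n\dim H^{k-s(C_j)}(C_j;\cL_j)&\ge\dim\Hom_{\cT(M)}(F_2,F_1[k]).\label{eq:main2}
\end{align}
If $\bfk=\bF_2$ or the intersection is transverse, every $\cL_j$ is constant.
In particular, Theorem~\ref{thm:intro} holds.
\end{theorem}

\begin{proof}
For $a<c<b$, the exact sequence $0\to\bfk_{[a,c)}\to\bfk_{[a,b)}\to\bfk_{[c,b)}\to0$ gives a distinguished triangle $E(c,b)\to E(a,b)\to E(a,c)\xrightarrow{+1}$.
Hence
\[
\dim H^kE(a,b)\le\dim H^kE(a,c)+\dim H^kE(c,b).
\]
Cut $[a,b)$ at the finitely many values $f_{21}(C_j)$ and apply Proposition~\ref{prp:window} to each piece.
This proves \eqref{eq:main1}.
A uniform bound on dimensions passes to filtered inductive limits, so \eqref{eq:main2} follows from \eqref{eq:main1} and \eqref{eq:homT}.
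Finally, $\cL_j$ has trivial monodromy when $\bfk^\times=\{1\}$ or when $C_j$ is a point.
\end{proof}

\begin{thebibliography}{GKS12}

\bibitem[AI]{AI}
T.~Asano and Y.~Ike, \emph{Sheaf quantization and intersection of rational Lagrangian immersions}, arXiv:2005.05088.

\bibitem[AIL]{AIL}
T.~Asano, Y.~Ike, and W.~Li, \emph{Lagrangian cobordism and shadow distance in Tamarkin category}, arXiv:2312.14429.

\bibitem[Dav17]{Dav}
B.~Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. \textbf{68} (2017), 635--703.

\bibitem[Gu12]{Gu12}
S.~Guillermou, \emph{Quantization of conic Lagrangian submanifolds of cotangent bundles}, arXiv:1212.5818.

\bibitem[Gu23]{Gu23}
S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque \textbf{440} (2023).

\bibitem[GKS12]{GKS}
S.~Guillermou, M.~Kashiwara, and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. \textbf{161} (2012), 201--245.

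\bibitem[GS14]{GS14}
S.~Guillermou and P.~Schapira, \emph{Microlocal theory of sheaves and Tamarkin's non displaceability theorem}, in: Homological Mirror Symmetry and Tropical Geometry, Lect. Notes Unione Mat. Ital. \textbf{15}, Springer, 2014, 43--85.
Statement numbers are those used in \cite{Ike}.

\bibitem[GV]{GV}
S.~Guillermou and C.~Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, arXiv:2203.12977.

\bibitem[Ike19]{Ike}
Y.~Ike, \emph{Compact exact Lagrangian intersections in cotangent bundles via sheaf quantization}, with an appendix by T.~Asano, Publ. Res. Inst. Math. Sci. \textbf{55} (2019), 737--778; arXiv:1701.02057.

\bibitem[IK]{IK}
Y.~Ike and T.~Kuwagaki, \emph{Microlocal categories over Novikov rings}, arXiv:2307.01561.

\bibitem[KS90]{KS90}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

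\bibitem[Kin]{Kin}
T.~Kinjo, \emph{Virtual classes via vanishing cycles}, arXiv:2109.06468.

\bibitem[LS85]{LS85}
F.~Laudenbach and J.-C.~Sikorav, \emph{Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. \textbf{82} (1985), 349--357.

\bibitem[Li]{Li}
W.~Li, \emph{Estimating Reeb chords using microlocal sheaf theory}, arXiv:2106.04079.

\bibitem[ST92]{ST92}
P.~Schapira and N.~Tose, \emph{Morse inequalities for $\bR$-constructible sheaves}, Adv. Math. \textbf{93} (1992), 1--8.

\bibitem[Sch]{Sch}
K.~Schefers, \emph{Microlocal homology}, arXiv:2205.12436.

\bibitem[Tam]{Tam}
D.~Tamarkin, \emph{Microlocal condition for non-displaceability}, arXiv:0809.1584.

\bibitem[Vit]{Vit}
C.~Viterbo, \emph{Sheaf quantization of Lagrangians and Floer cohomology}, arXiv:1901.09440.

\end{thebibliography}

\end{document}
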